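# THE EDGE OF THE TWO-MAGNON CONTINUUM IN A HALDANE GAP ANTIFERROMAGNET

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We derive the exact form of the dynamical structure factor of a gapped spin chain near the lower edge of its two-magnon continuum. The proof starts from the microscopic Hamiltonian and uses no small parameter. It assumes a unique gapped translation-invariant ground state and a nondegenerate kinematic edge, and makes no assumption on the interaction between magnons. Unless a normalizable state lies exactly at the edge, a magnon branch that reaches the continuum does so tangentially and loses all its weight. When a single resonance is involved, the vanishing weight and the inverse square root singularity left in the continuum have a universal ratio. We apply the result to both polarizations of the spin-1 chain with easy-plane anisotropy.

## I. INTRODUCTION

Haldane's prediction of a gap in integer-spin antiferromagnetic chains [1] is now a theorem for spin 1 [2,3]. Much less is rigorously known about the spectrum above the gap, which is what neutrons measure. The standard model for compounds such as NENP is

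$$H=J\sum_x \vec S_x\cdot\vec S_{x+1}+D\sum_x (S^z_x)^2 .\tag{1.1}$$

Golinelli, Jolicœur and Lacaze [4] diagonalized rings of up to 16 spins at $D/J=0.18$. They found that one mode in each polarization carries nearly all the weight for $Q\gtrsim0.3\pi$, as in experiment [5], and that both modes merge into a two-magnon continuum at smaller $Q$. For $D=0$, White and Affleck [6] located the end point at $Q_c\approx0.23\pi$–$0.24\pi$. They fitted their data with an assumed square root edge.

The termination of a branch has been studied since Pitaevskii [7]. For magnets, tangential merging and a vanishing weight have been obtained from diagram summations and effective models [6,8], and variational methods give access to magnon scattering [9]. On the rigorous side, threshold expansions are known for Schrödinger operators [10], and two-particle analysis is known for weakly coupled fields [11]. For general gapped spin systems, scattering states can be built from isolated mass shells [12]. That construction does not show that they exhaust the spectrum, and it does not give the line shape.

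In this paper we prove that just above the edge $\epsilon(Q)$,

$$S(Q,\omega)=\frac q\pi\Big[b^*(\alpha^2+q^2)^{-1}b+\gamma\Big],\qquad q=\sqrt{\omega-\epsilon(Q)} .\tag{1.2}$$

Here $b$, $\gamma$ and a Hermitian matrix $\alpha$ of size at most two are smooth in $(Q,\omega)$. The same $\alpha$ and $b$ give the energy and weight of the magnon below the edge. The leading exponents are the expected ones. What is new is the exact formula and its derivation for a strongly interacting chain, including magnons of unequal mass.

Section II states the hypotheses. Section III reduces the many-body problem to a two-body equation with a smooth kernel. Section IV gives the theorem, and Section V applies it to (1.1). Section VI concludes.

## II. GENERAL PROPERTIES

We allow any translation-invariant nearest-neighbour Hamiltonian $\sum_x h_x$ with finite-dimensional spins that conserves an on-site integer charge $M$. For (1.1), $M=S^z$. We assume:

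**(G)** There is exactly one translation-invariant ground state $\langle\cdot\rangle$. It is pure. In its GNS space $\mathcal H$, the Hamiltonian $H\ge0$ has the simple eigenvalue $0$, with vector $\Omega$, followed by a gap $\Delta>0$.

Tasaki [3], building on [2], proved (G) for (1.1) at $D=0$ and for very small $|D|$.

We use the Lieb–Robinson bound and exponential clustering [13], and two other published facts:

- Under (G), $\mathcal H$ factorizes as $\mathcal H_L\otimes\mathcal H_R$ across any bond. This is the split property [14].
- A state annihilated by all energy-lowering observables is a ground state [15].

Let $\mathfrak A_r$ be the observables supported in $[-r,r]$. An observable $A$ is *almost local* if $\mathrm{dist}(A,\mathfrak A_r)=O(r^{-\infty})$, meaning faster than any power. Let $\tau_x$ denote translation, with $\tau_x(A)\Omega=e^{-iPx}A\Omega$.

Let $f(K,E)$ be smooth with compact support. Averaging the space-time translates of $A$ against the Fourier transform of $f$ gives a *filtered* operator $A[f]$. It is almost local, it transfers momentum and energy only within $\mathrm{supp}f$, and $A[f]\Omega=f(P,H)A\Omega$ [12].

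A *creator* is an almost local operator of definite charge whose energy transfer lies in a compact subset of $(0,\infty)$. Its adjoint annihilates $\Omega$. The space $\mathcal H_M(Q)$ is the completion of the creators of charge $M$ for the scalar product

$$\langle A,B\rangle_Q=\sum_x e^{iQx}\langle A^*\tau_x(B)\rangle .\tag{2.1}$$

Time evolution acts on it with a generator $H(Q)$. The structure factor $S(Q,\omega)$ of $A$ is the spectral measure of $A$ for $H(Q)$. Filtering $S^z_0$ and $S_0^+/\sqrt2$ gives $S^{zz}$ ($M=0$) and $S^{xx}$ ($M=1$) in any bounded energy range.

Let $\Sigma$ be the joint spectrum of momentum, charge and energy on $\Omega^\perp$. A point of $\Sigma$ lies on a *simple shell* if $\Sigma$ is locally the graph of a smooth function $E(K)$, and $E(K)$ is a simple eigenvalue of $H(K)$ in that charge sector.

**Definition.** The point $(Q_0,M,\epsilon_0)$ is a *regular edge* if:

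1. $\epsilon_0$ is the lowest energy in $\Sigma+\Sigma$ at momentum $Q_0$ and charge $M$;
2. it is attained by exactly one unordered pair $\xi_1,\xi_2\in\Sigma$;
3. these points lie on simple shells $E_1,E_2$ of different charges, at momenta $K_1,K_2$, and $E_1''(K_1)+E_2''(K_2)>0$.

We fix such an edge and keep $Q$ close to $Q_0$. Put

$$F(K)=E_1(K)+E_2(Q-K),\qquad \epsilon(Q)=\min_{K\approx K_1}F(K).$$

The function $\epsilon$ is smooth.

Choose a creator that overlaps the eigenvector at $\xi_j$, filter it near $\xi_j$, and normalize it by a further filter in $K$. This gives a creator $C_j$ of shell states whose norm $w_j(K)$ is smooth and equals $1$ near $K_j$. If a creator $A$ of the same charge has transfer close enough to $\xi_j$, simplicity gives

$$A\Omega=\sum_y c_y\,\tau_y(C_j)\Omega,\qquad c_y=\langle\tau_y(C_j)^*A\rangle .\tag{2.2}$$

Define two-magnon states by $Ie_r=\tau_r(C_1)C_2\in\mathcal H_M(Q)$, and identify $\ell^2(\mathbb Z)$ with functions of $K$. With $w=w_1(K)w_2(Q-K)$,

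$$I^*e^{itH}I=w^2e^{itF}+\text{remainder}.\tag{2.3}$$

The first term is the only pairing allowed by the charges. The remainder is the Fourier sum of a truncated four-point function. To bound it, cut the four positions at their largest gap and use [13]. The remainder and all its $Q$ derivatives then decay faster than any power of $|r|+|r'|$, with constants polynomial in $t$.

The same bound holds for matrix elements between $Ie_r$ and a fixed creator. In particular $I$ is bounded.

## III. EVALUATING DYNAMICAL QUANTITIES

We proceed in three steps.

### i) Local detectors see every low-energy state

**Lemma 1.** *For each $E$ there are finitely many creators $B_a$ such that every $\psi\perp\Omega$ of energy at most $E$ satisfies*

$$\|\psi\|^2\le\sum_{a,x}\|\tau_x(B_a)^*\psi\|^2 .\tag{3.1}$$

*Proof.* (a) We first recall Buchholz's bound [16], in a form for columns. Let $\mathsf B=(\mathsf B^a):\mathcal H\to\mathcal H\otimes\ell^2$ lower the energy by at least $\delta$. Let $c(x)\le2\|\mathsf B\|^2$ be the norm of the operator matrix $[\tau_x\mathsf B^a,\mathsf B^{b*}]$. At energies up to $E$,

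$$\sum_x\|\tau_x(\mathsf B)\psi\|^2\le \frac E\delta\sum_xc(x)\,\|\psi\|^2 .\tag{3.2}$$

Indeed, let $\mathcal Q$ be a finite partial sum of $\tau_x(\mathsf B^*\mathsf B)$, and let $\beta_n$ be its largest expectation at energies below $n\delta$. Commute the middle factors of $\mathcal Q^2$ and apply the Schwarz inequality. This gives $\langle\mathcal Q^2\rangle_\psi\le(\beta_{n-1}+\sum c)\langle\mathcal Q\rangle_\psi$. Hence $\beta_n\le\beta_{n-1}+\sum c$, and $\beta_1=0$.

(b) Take two copies of the chain. By the split property, a unitary $U_a$ exchanges their parts to the right of site $a$. Its expectation in $\Omega\otimes\Omega$ is $\sigma=\mathrm{Tr}\rho_L^2>0$.

Following Hastings' filtering method [17], choose a Schwartz function $\mu\ge0$ of integral $1$ with Fourier transform supported in $(-\Delta/4,\Delta/4)$. Set

$$\tilde U_a=\sigma^{-1}\int\mu(t)U_a(t)\,dt,\qquad V_R=\tilde U_{-R}\tilde U_R .$$

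The operator $\tilde U_a$ is self-adjoint and fixes $\Omega\otimes\Omega$.

Conjugation by $U_a$ changes the doubled Hamiltonian on one bond only. So $U_a(t)U_a$ is, up to a phase, the Dyson evolution of a local perturbation, and $\tilde U_aU_a$ is almost local around $a$. Thus $V_R$ exchanges the intervals $(-R,R]$, with almost local corrections at the two ends that are uniform in $R$. It changes the total energy by less than $\Delta/2$.

Let $\mathbb E$ be the ground-state expectation in the second copy. Define

$$G_R=\mathbb E(V_R)^*\,\mathbb E(V_R),\qquad n_R=(1-G_R)^2,\qquad \mathsf B_R\psi=\big(1\otimes(1-|\Omega\rangle\langle\Omega|)\big)V_R(\psi\otimes\Omega).$$

Then $G_R\Omega=\Omega$. The column $\mathsf B_R$ leaves energy at least $\Delta$ in the second copy, so it lowers the energy of the first by at least $\Delta/2$.

For $X_0\in\mathfrak A_{R/2}$ we have $(X_0\otimes1)V_R^*=V_R^*(1\otimes X_0)+O(R^{-\infty})\|X_0\|$. It follows that, if $X\Omega=0$,

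$$\|XG_R\|\le C\,\mathrm{dist}(X,\mathfrak A_{R/2})+O(R^{-\infty})\|X\| .\tag{3.3}$$

(c) Call $X$ *null* if it is almost local, self-adjoint and annihilates $\Omega$. Put

$$R_j=4^j,\qquad \mathbf n=\sum_{j\ge1}R_j^{-3}n_{R_j},\qquad |X|=\|X\|+\sup_r r^p\,\mathrm{dist}(X,\mathfrak A_r).$$

We claim that, for a fixed large $p$, every null $X$ obeys

$$\pm X\le C|X|\,\mathbf n .\tag{3.4}$$

Set $X_0=X$ and $X_j=X_{j-1}-(1-G_{R_j})X_{j-1}(1-G_{R_j})$. Each $X_j$ is null. It lies within $C_pC^j|X|R_j^{-p}$ of $\mathfrak A_{2R_j}$, where $C$ does not depend on $p$.

Since $\|X_{j+1}\|\le C\|X_jG_{R_{j+1}}\|$, inequality (3.3) gives a bound of the same form for $\|X_{j+1}\|$. For large $p$ we obtain $\|X_{j-1}\|\le C|X|R_j^{-3}$. The expansion $X=\sum_j(1-G_{R_j})X_{j-1}(1-G_{R_j})$ then proves (3.4).

(d) The definitions give

$$1-G_R=\mathsf B_R^*\mathsf B_R-\mathbb E(V_R^*V_R-1).$$

With $L_a=\tilde U_a^2-1$ we have

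$$V_R^*V_R-1=L_R+\tilde U_R^2L_{-R}+L',\qquad L'=\tilde U_R[L_{-R},\tilde U_R].$$

The operators $L_{\pm R}$ are almost local around $\pm R$, and $\|L'\|=O(R^{-\infty})$. All three annihilate $\Omega\otimes\Omega$.

Square the expression for $1-G_R$ and use $\mathbb E(Y)^*\mathbb E(Y)\le\mathbb E(Y^*Y)$. Then apply (3.4) to $\mathbb E(L_{\pm R}^2)$, translated to the origin, and to $\mathbb E(L'^*L')$. Uniformly in $R$,

$$n_R\le C\big(\mathsf B_R^*\mathsf B_R+\tau_{-R}\mathbf n+\tau_R\mathbf n+\mathbf n\big).\tag{3.5}$$

(e) By density and (3.2), it suffices to take a unit vector $\psi=A\Omega$ of energy at most $E+1$, where $A$ is a finite sum of creators. Write $\nu(X)=\sum_x\langle\psi,\tau_x(X)\psi\rangle$. Locality gives $\nu(n_R)\le C_AR$, so $\nu(\mathbf n)$ is finite.

The operator $\tilde h=\int\mu(t)h_0(t)\,dt-\langle h_0\rangle$ is null, and its translates generate the same dynamics as those of $h_0$. Therefore

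$$\Delta\le\langle\psi,H\psi\rangle=\nu(\tilde h)\le C\nu(\mathbf n).\tag{3.6}$$

Equations (3.2), (3.5) and (3.6) give $\nu(n_R)\le C_ER\,\nu(\mathbf n)$. Hence a fixed finite partial sum $Y$ of $\mathbf n$ satisfies $\nu(\mathbf n)\le2\nu(Y)$ for all these $\psi$.

Given $\eta>0$, there are finitely many creators $B_a$ such that, for all large $\ell$,

$$X=\frac1{2\ell+1}\sum_{|x|\le\ell}\tau_x\Big(Y-\sum_aB_aB_a^*\Big)\le\eta .$$

Otherwise, weak compactness would give a translation-invariant state $\rho$ with $\rho(Y)\ge\eta$ and $\rho(BB^*)=0$ for every creator $B$. It would be a ground state. This contradicts (G), because $\langle Y\rangle=0$.

Take $R=4\ell$ and write $X=(1-G_R)X(1-G_R)+X'$. The operator $X'$ is null, and $|X'|\to0$ as $\ell\to\infty$ by (3.3). Using (3.4) and (3.5),

$$\nu(Y)\le\sum_a\nu(B_aB_a^*)+C\eta\,\nu(\mathsf B_R^*\mathsf B_R)+\big(C\eta+o(1)\big)\nu(\mathbf n).$$

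Choose $\eta$, and then $\ell$, so that the last coefficient is at most $1/4$. By (3.6), the first two terms on the right then have a positive lower bound independent of $\psi$.

Finally, expand the second copy in a basis of vectors with definite charge and bounded energy. The components of $\mathsf B_R$ are then adjoints of creators. Since $V_R$ is a norm limit of finite sums of product operators, the column omitted after finitely many components tends to zero in norm. Its locality bounds are uniform, so by (3.2) its contribution is arbitrarily small. Rescaling the resulting finite family proves (3.1). ∎

### ii) Two-magnon states exhaust the edge

**Lemma 2.** *There are $\eta>0$ and finitely many creators $A_i$ such that, for $|Q-Q_0|\le\eta$, every $\psi\in\mathcal H_M(Q)$ of energy at most $\epsilon_0+\eta$ satisfies*

$$\|\psi\|^2\le C\|I^*\psi\|^2+C\sum_i|\langle A_i,\psi\rangle_Q|^2 .\tag{3.7}$$

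*Proof.* By density we may take $\psi$ to be a creator of energy at most $\epsilon_0+2\eta$.

Iterate (3.1). Each step lowers the energy by a fixed amount, so only words $B_X=\tau_{x_1}(B_{a_1})\cdots\tau_{x_n}(B_{a_n})$ of bounded length occur. Resolving the momentum gives

$$\|\psi\|_Q^2\le\sum_{X:\,x_1=0}|\langle B_X,\psi\rangle_Q|^2 .\tag{3.8}$$

This holds first for almost every $Q$. It then holds for every $Q$, because the terms are continuous and decay rapidly with the diameter $d$ of $X$.

By compactness, for small $\eta$ the following is true. Any two points of $\Sigma$ with total charge $M$, total momentum within $3\eta$ of $Q_0$ and total energy at most $\epsilon_0+3\eta$ lie close to $\xi_1$ and $\xi_2$. Only finitely many charges need be considered. Choose a finite partition of unity $f_j$ in momentum and energy with much smaller supports.

Cut a word of large diameter at its largest gap into subwords $X'$ and $X''$. Up to $O(d^{-\infty})$,

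$$B_X=\sum_{j,l}B_{X'}[f_j]\,B_{X''}[f_l],$$

and the two factors in each term commute to the same accuracy. There are three cases.

- The total transfer misses momentum $Q$ at energies up to $\epsilon_0+2\eta$. The term is then orthogonal to $\psi$.
- One support misses $\Sigma$ at the charge of its subword. That factor annihilates $\Omega$, so the term applied to $\Omega$ is $O(d^{-\infty})$.
- Otherwise the supports lie near $\xi_1$ and $\xi_2$, and (2.2) applies to both factors.

In the last case, the coefficient $c'_y$ of the factor built on $X'$ decays rapidly in $\max_{x\in X'}|x-y|$. Indeed, if this distance is large, some group of creators is far from $y$ and from the rest of $X'$. That group commutes to the left and annihilates $\langle\Omega|$. The same holds for $c''_{y'}$.

We can therefore substitute (2.2) in one factor, commute, and substitute it in the other. The result is

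$$\langle B_X,\psi\rangle_Q=\langle Il_X+e_X,\psi\rangle_Q .$$

Here $l_X(r)$ is a finite sum of expressions $\sum_{y-y'=r}c'_yc''_{y'}$ with phases.

The error $e_X$ comes from a creator localized on the scale $d$ whose vector has norm $O(d^{-\infty})$. In (2.1), the terms with $|x|\le Cd$ are therefore small, and the others are controlled by locality. Hence $\|e_X\|_Q=O(d^{-\infty})$.

The decay of $c'$ and $c''$ bounds both $\sum_r|l_X(r)|$ and $\sum_X|l_X(r)|$ uniformly. Schur's test then gives

$$\sum_X|\langle l_X,I^*\psi\rangle|^2\le C\|I^*\psi\|^2 .$$

The number of words of diameter $d$ grows polynomially, so $\sum_{d>d_0}\|e_X\|_Q^2<1/4$ for some $d_0$. Insert these bounds in (3.8), and take the words with $d\le d_0$ as the $A_i$. ∎

### iii) The exact two-body equation

Reduce $\eta$ so that $w=1$ wherever $F\le\epsilon_0+\eta$, and so that this region lies in a Morse chart for $F$. Let $g$ be real, smooth and compactly supported, equal to $1$ on $[\Delta,\epsilon_0+\eta/2]$ and zero above $\epsilon_0+\eta$.

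For the creator $A$ whose structure factor we want, define

$$\Psi=g(H)\,(\lambda I,\ \lambda A_i,\ A).$$

This maps the direct sum of $\ell^2(\mathbb Z)$ and a finite-dimensional space into $\mathcal H_M(Q)$. Let $e$ be the basis vector belonging to $A$.

Lemma 2 gives $\Psi\Psi^*\ge\lambda^2g(H)^2/C$. For large $\lambda$, therefore, $H+\Psi\Psi^*\ge\epsilon_0+\eta/2$. Put $m(\zeta)=\Psi^*(H-\zeta)^{-1}\Psi$. The operator

$$T=(1+m)^{-1}=1-\Psi^*(H+\Psi\Psi^*-\zeta)^{-1}\Psi\tag{3.9}$$

is analytic in the disc $|\zeta-\epsilon_0|<\eta/2$. Moreover

$$\chi(Q,\zeta):=\int\frac{g(\omega)^2S(Q,\omega)}{\omega-\zeta}\,d\omega=\langle e,T^{-1}e\rangle-1 .$$

The free counterparts are

$$m_0=\frac{\Theta^2}{F-\zeta},\qquad T_0=(1+m_0)^{-1}=1-\frac{\Theta^2}{F+\Theta^2-\zeta},\qquad\Theta=\lambda w\,g(F),$$

with $m_0=0$ on the finite-dimensional part. For large $\lambda$, $T_0$ is analytic in the same disc.

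**Lemma 3.** *The kernel $W=T-T_0$ is smooth in $Q$, analytic in the disc and Hermitian for real $\zeta$. Together with all its derivatives, it decays faster than any power of $|r|+|r'|$, locally uniformly.*

*Proof.* For nonreal $\zeta$, write $g(H)^2(H-\zeta)^{-1}$ as a Fourier integral of $e^{itH}$. By (2.3), $k=m-m_0$ has the stated decay, with constants polynomial in $|\mathrm{Im}\,\zeta|^{-1}$.

Equation (3.9) and $\partial_QT=-T(\partial_Qm)T$ give polynomial bounds on the norms of $T$ and its derivatives. Multiplication by the smooth function $T_0$ preserves rapid decay. The identity

$$W=-T_0kT_0+T_0kTkT_0$$

therefore gives the decay of $W$ and its $Q$ derivatives, again with polynomial constants.

For each $Q$, $W$ is analytic in the disc. Apply Cauchy's formula on a circle $|\zeta-\epsilon_0|=\eta'<\eta/2$ to $\big((\zeta-\epsilon_0)^2-\eta'^2\big)^jW$. For large $j$, the prefactor cancels the growth where the circle meets the real axis. We may then differentiate under the integral, and the bounds hold inside the circle. Hermiticity follows from (3.9). ∎

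## IV. RESULTS FOR $S(Q,\omega)$

**Theorem.** *Assume (G). Let $(Q_0,M,\epsilon_0)$ be a regular edge and $A$ a creator of charge $M$. Suppose that $\epsilon_0$ is not an eigenvalue of $H(Q_0)$ in $\mathcal H_M(Q_0)$.*

*Then there are $s\in\{0,1,2\}$ and, near $(Q_0,\epsilon_0)$, the following $C^\infty$ functions of $(Q,\omega)$: a Hermitian $s\times s$ matrix $\alpha$ with $\alpha(Q_0,\epsilon_0)=0$, a vector $b\in\mathbb C^s$, and a scalar $\gamma\ge0$. In that neighbourhood:*

*(a) On $\omega\ge\epsilon(Q)$ the structure factor is absolutely continuous, with density (1.2).*

*(b) Below $\epsilon(Q)$, the spectrum consists of the eigenvalues $E=\epsilon(Q)-\kappa^2$ with $\kappa>0$ and $\det(\kappa-\alpha(Q,E))=0$. Counting multiplicity, there is one for each positive eigenvalue $a$ of $\alpha(Q,\epsilon(Q))$, and $\kappa=a+O(a^2)$.*

*(c) Such a level contributes $Z\,\delta(\omega-E)$, where*

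$$Z=2\kappa\,\|\Pi b\|^2\,\big(1+O(\kappa)\big),\tag{4.1}$$

*and $\Pi$ projects on the kernel of $\kappa-\alpha(Q,E)$.*

*Proof.* Put $\kappa=\sqrt{\epsilon-\omega}$ below the edge and $\kappa=-iq$ above it. We separate the dependence on $\kappa$ in the manner of the threshold expansions of [10].

*The free singularity.* Choose a smooth Morse coordinate $z$ with $F=\epsilon(Q)+z^2$. For smooth $v(K)$, write

$$\Theta v\,\Big(\frac{dK}{2\pi\,dz}\Big)^{1/2}=\varphi_+(z^2)+z\varphi_-(z^2).$$

The functions $\varphi_\pm$ are smooth on $[0,\infty)$. We extend them smoothly to negative arguments by a fixed continuous linear extension [18].

For two functions $v,v'$, set $\Phi(x)=\bar\varphi_+\varphi'_++x\,\bar\varphi_-\varphi'_-$, where the primes label $v'$. Then

$$\langle v,m_0(\omega+i0)v'\rangle=\frac{\pi\,\Phi(-\kappa^2)}{\kappa}+\int\frac{\Phi(z^2)-\Phi(-\kappa^2)}{z^2+\kappa^2}\,dz .$$

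The last integral is smooth in $\omega$ across the edge. With $\Gamma_\pm v=\sqrt\pi\,\varphi_\pm(\omega-\epsilon)$, we obtain

$$1+m_0(\omega+i0)=\mathcal P+\kappa^{-1}\Gamma_+^*\Gamma_+-\kappa\,\Gamma_-^*\Gamma_- .\tag{4.2}$$

Here $\mathcal P$ is a Hermitian form on smooth functions, and $\mathcal P$ and $\Gamma_\pm$ are smooth in $(Q,\omega)$.

*A linear pencil.* Set $v=T_0u$ and $y=\Gamma_+v/\kappa$. The equation $Tu=e$ becomes

$$\mathbb K\begin{pmatrix}u\\v\\y\end{pmatrix}=\mathbf e:=\begin{pmatrix}e\\0\\0\end{pmatrix},\qquad
\mathbb K=\begin{pmatrix}W&1&0\\1&-\mathcal P+\kappa\Gamma_-^*\Gamma_-&-\Gamma_+^*\\0&-\Gamma_+&\kappa\end{pmatrix}.$$

Thus $\mathbb K=\mathbb K_0+\kappa\Lambda^*\Lambda$, where $\Lambda(u,v,y)=(\Gamma_-v,y)\in\mathbb C^2$.

Countably many rapidly decreasing sequences are dominated, up to constants, by a single one. By Lemma 3 we can therefore choose a rapidly decreasing weight $\varrho(r)>0$ for which $\varrho^{-1}W\varrho^{-1}$ is a smooth family of compact operators. Take $u\in\varrho^{-1}\ell^2$ and $v\in\varrho\,\ell^2$. After conjugation by these weights, $\mathbb K_0$ is a smooth family of bounded Hermitian Fredholm operators.

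For $\omega\ne\epsilon$, the system for $(u,v)$ at $\zeta=\omega+i\delta$ converges in norm, locally uniformly, as $\delta\downarrow0$. Wherever $\mathbb K$ is invertible, it follows that

$$\chi(Q,\omega+i0)+1=\langle\mathbf e,\mathbb K^{-1}\mathbf e\rangle .$$

For $\omega<\epsilon$, the kernels of $\mathbb K$, $T$ and $H(Q)-\omega$ are isomorphic by (3.9). When they are trivial, $\omega$ lies outside the spectrum.

*The kernel at the edge.* We claim that $\Lambda$ is injective on $\mathcal N=\ker\mathbb K_0(Q_0,\epsilon_0)$. Suppose a nonzero $(u,v,y)\in\mathcal N$ has $y=0$ and $\Gamma_-v=0$.

The third row gives $\Gamma_+v=0$, so $\Theta v$ vanishes to second order at $z=0$. The second row then gives $u=v+\Theta^2v/(F-\epsilon_0)$, which is square integrable. The first row gives $u\neq0$ and $Tu=0$.

The vector $\psi=(H+\Psi\Psi^*-\epsilon_0)^{-1}\Psi u$ thus satisfies $\Psi^*\psi=u$ and $H\psi=\epsilon_0\psi$. This is excluded by hypothesis. The claim follows, and $s=\dim\mathcal N\le2$.

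*Inversion.* Since $\Lambda^*\Lambda$ is positive definite on $\mathcal N$, there is a small real $\kappa_1\ne0$ for which $\mathsf R=(\mathbb K_0+\kappa_1\Lambda^*\Lambda)^{-1}$ exists near $(Q_0,\epsilon_0)$. Put $\mathsf N=\Lambda\mathsf R\Lambda^*$ and $\mathbf h=\Lambda\mathsf R\mathbf e$. The resolvent identity gives

$$\chi+1=\langle\mathbf e,\mathsf R\mathbf e\rangle-(\kappa-\kappa_1)\,\mathbf h^*\big[1+(\kappa-\kappa_1)\mathsf N\big]^{-1}\mathbf h .\tag{4.3}$$

The $2\times2$ matrix $\mathsf N$ is smooth and Hermitian. So $\mathbb K$ is invertible for every nonreal $\kappa$, and the spectral measure is absolutely continuous above the edge.

At $(Q_0,\epsilon_0)$, $\mathsf N$ has the eigenvalue $1/\kappa_1$ with multiplicity $s$. On the corresponding smooth spectral subspace, define $\alpha=\kappa_1-\mathsf N^{-1}$ and $b=\mathsf N^{-1}\mathbf h$. Equation (4.3) becomes

$$\chi=b^*(\kappa-\alpha)^{-1}b+\chi_{\rm reg},\tag{4.4}$$

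where $\chi_{\rm reg}$ is bounded. At $\kappa=-iq$, its imaginary part is $q\gamma$, with

$$\gamma=\mathbf h^*\big[(1-\kappa_1\mathsf N)^2+(\omega-\epsilon)\mathsf N^2\big]^{-1}\mathbf h$$

evaluated on the complementary subspace. This function is smooth and nonnegative. Taking $\mathrm{Im}\,\chi/\pi$ gives (1.2).

At fixed $Q$, (4.4) is $O(1/\kappa)$ as $\kappa\downarrow0$. Hence $\kappa^2\chi\to0$, and there is no atom at the edge. This proves (a).

The eigenvalues $\alpha_j$ of $\alpha$ are Lipschitz functions. So $\kappa-\alpha_j(Q,\epsilon-\kappa^2)$ is strictly increasing for small $\kappa$, which proves (b).

Finally, the derivative of $\kappa-\alpha(Q,\epsilon-\kappa^2)$ is $1+O(\kappa)$. Near a root $\kappa_j$ we have $\kappa-\kappa_j\simeq(E-\omega)/2\kappa_j$. The residue of (4.4) is therefore (4.1). ∎

The condition on $\epsilon_0$ cannot simply be dropped. A branch decoupled from the continuum by a further conservation law can cross the edge with its full weight.

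**Corollary.** *Under the hypotheses of the theorem:*

1. *Wherever $\alpha(Q,\epsilon(Q))$ is invertible, the continuum starts as $\sqrt{\omega-\epsilon}$ times a smooth function of $\omega$.*

2. *If a branch $E(Q)<\epsilon(Q)$ reaches the edge at $Q_c=Q_0$, then $s\ge1$ and*
$$\epsilon(Q)-E(Q)=O\big((Q-Q_c)^2\big),\qquad Z(Q)=O(|Q-Q_c|).\tag{4.5}$$

3. *If in addition $s=1$, then $E$ and $Z$ are smooth up to $Q_c$, and*
$$\lim_{Q\to Q_c}\frac{Z(Q)}{\sqrt{\epsilon(Q)-E(Q)}}=2\pi\lim_{\omega\downarrow\epsilon_0}\sqrt{\omega-\epsilon_0}\;S(Q_c,\omega).\tag{4.6}$$

*Proof.* The first statement follows from (1.2). The second follows from (b), (c) and $\alpha(Q,\epsilon(Q))=O(|Q-Q_c|)$.

For $s=1$, the implicit function theorem makes the root $\kappa(Q)$ smooth, and the exact residue is $2\kappa|b|^2/(1+2\kappa\,\partial_\omega\alpha)$. Since $\alpha(Q_c,\omega)=O(q^2)$, both sides of (4.6) equal $2|b(Q_c,\epsilon_0)|^2$. ∎

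For $s=1$, write $a(Q)=\alpha(Q,\epsilon(Q))$. The exponents in (4.5) are attained exactly when $a'(Q_c)\ne0$ and $b(Q_c,\epsilon_0)\ne0$.

## V. COMPARISON WITH NUMERICAL WORK AND NEUTRON SCATTERING

We now apply the theorem to (1.1), taking the position of the spectrum from numerical work. In the accepted picture [4,6] there are three simple shells, of charges $0$ and $\pm1$, each with a single nondegenerate minimum at $K=\pi$. Their gaps satisfy $\Delta_\perp\le\Delta_z$, and nothing else lies at energies up to $\Delta_z$.

This picture makes the following edges regular at and near $Q=0$.

| Polarization | Charges of the pair | Edge at $Q=0$ |
|---|---|---|
| $S^{xx}$, $D\ge0$ | $(+1,0)$ | $\Delta_\perp+\Delta_z$ |
| $S^{zz}$, $D>0$ | $(+1,-1)$ | $2\Delta_\perp$ |

These are the two continua identified in [4]. At $D=0$ the first line covers both polarizations by rotation invariance.

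For $D=0$, White and Affleck find that the edge is $2E(\pi-Q/2)$, with $E''>0$, up to $Q\approx0.265\pi$ [6]. Their end point lies inside this range, so according to their data it is a regular edge. For $D/J=0.18$, the momentum grid of [4] is too coarse to check regularity at the end point.

Where the theorem applies, it has three consequences for such data.

First, the single-mode approximation fails continuously. The 98 per cent weight reported in [4] cannot persist up to the end point, since (4.5) forces the magnon weight to zero there. A magnon could arrive with nonzero weight only if a normalizable state lay exactly at the edge.

Second, the expansion in half-integer powers assumed in the fits of [6] is justified away from resonance. It is not uniform near $Q_c$. For $s=1$ and $b_0=b(Q_c,\epsilon_0)\ne0$, the leading form when $a$ and $q$ are both small is

$$S(Q,\omega)\simeq|b_0|^2\left[2a\,\theta(a)\,\delta(\omega-\epsilon+a^2)+\frac{\theta(\omega-\epsilon)}{\pi}\,\frac{\sqrt{\omega-\epsilon}}{\omega-\epsilon+a^2}\right].\tag{5.1}$$

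The square root law holds only for $\omega-\epsilon\ll a^2$. At $Q_c$ it is replaced by an inverse square root.

Third, (5.1) can be tested without knowing $a$ or $b_0$. On the side where the magnon exists, the continuum peaks as far above the edge as the magnon lies below it. The intensities are related by (4.6). In a neutron experiment, the weight lost by the magnon would reappear in this narrow peak, so the two could be separated only with an energy resolution better than $a^2$.

## VI. CONCLUSION

We have derived the line shape at a regular two-magnon edge of a gapped spin chain, to all orders and at arbitrary interaction strength. One small Hermitian matrix controls the continuum, the magnon energy and the magnon weight. This turns the merging observed in [4] into an exact law, and it supplies a proof of behaviour previously obtained from effective models.

Some inputs remain unproved for the Hamiltonian (1.1). Hypothesis (G) is established only for very small $|D|$, and not at the NENP value. The regularity of the edge and the existence and position of $Q_c$ are taken from numerical work. We have not excluded an accidental eigenvalue exactly at the edge, or accidental zeros of $b$ and $a'$. Two-magnon completeness at the edge, the smoothness of the interaction kernel and the resulting line shape are all proved here from the stated hypotheses.
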